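\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fC}{\mathfrak C}
\newcommand{\sH}{\mathsf H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\ts}{\theta^\star}
\newcommand{\eps}{\epsilon}

\title{Sharp Rates for Estimating Equations of\\ Hawkes Processes with Unbounded Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

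\begin{document}
\maketitle

\begin{abstract}
Compensator-based estimating equations for Hawkes processes include maximum likelihood, least squares and the generalized method of moments. For compactly supported, absolutely subcritical kernels, Davis and Kresin proved the rate $\sqrt{\log T/T}$ with polynomially high probability. We find the optimal bound at every confidence level and remove compact support. If the weights grow like the $m$th power of a weighted event count, then for all $T,r\ge1$ the error is at most $K(\sqrt{r/T}+r^{m+1}/T)$ with probability $1-e^{-r}$. Neither term can be improved in general. The kernels need only a bounded, nonincreasing, integrable envelope. When the history is known, only the excitation must be subcritical, provided the stationary law is unique. When the history of an absolutely subcritical stationary process is unobserved, imputing it by the running mean rate gives the same bound however heavy the tail. We also obtain the exact moderate-deviation constant on its maximal range, a law of the iterated logarithm, and an estimator that is both locally asymptotically minimax and sub-Gaussian at all confidence levels.
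\end{abstract}

\section{Introduction}
If a point process $N$ has intensity $\lambda(t;\ts)$ and $H$ is predictable, then
\begin{equation}\label{eq:intro}
\int_0^T H(t;\theta)\{\dd N(t)-\lambda(t;\theta)\dd t\}
\end{equation}
is a martingale at $\theta=\ts$. Minimizing its norm gives a generalized method of moments (GMM) estimator, and particular weights give the likelihood and least-squares equations. Davis and Kresin \cite{DK} developed a common theory of these estimators for multivariate nonlinear Hawkes processes. Their main result, \cite[Theorem 2.4]{DK}, is that for each $c>0$ and all large $T$,
\begin{equation}\label{eq:DK}
\sup_{\ts}\Pp_{\ts}\bigl(|\hat\theta-\ts|>K\sqrt{\log T/T}\bigr)\le CT^{-c}.
\end{equation}
It assumes that the kernels have a known compact support and that their absolute values are subcritical. The first condition excludes exponential and power-law kernels, and the second excludes strong inhibition. Noncompact memory is left open in \cite{DK}, and no local asymptotic minimax result is claimed there.

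Likelihood asymptotics for these processes begin with Ogata \cite{Ogata}, and convergence of moments for exponential kernels is due to Clinet and Yoshida \cite{CY}. Duverger and Rousseau \cite{DR} prove local asymptotic normality and a convolution theorem for linear models with compact memory. Concentration for window functionals has been obtained from clusters \cite{HRR} and, with inhibition, from renewal times \cite{CGMT}, in both cases for compact memory. For unbounded memory, Leblanc \cite{Leb} proves exponential moments under the spectral radius condition alone. Zhu \cite{Zhu} proves a process-level large deviation principle for univariate self-exciting models with sublinear links. Wang and Zhu \cite{WZ} use it to obtain moderate deviations of the counts when the kernel has a first moment. Over nonparametric classes of long-memory kernels, the branching ratio is not root-$T$ estimable \cite{HM}; our models are parametric.

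One would like to replace \eqref{eq:DK} by a sub-Gaussian bound that holds at all horizons and confidence levels, with no condition on the tail of the kernel. We show that this holds for bounded weights and for the maximum likelihood estimator (MLE) with known history. It is false for general weights, already in the setting of \cite{DK}. The correct bound has a second term, produced by a single burst of events, whose order we determine. Heavy tails also make the unobserved past matter: discarding it can slow the rate to an arbitrarily small power of $T$. A predictable imputation removes this loss.

Section~\ref{sec:main} gives the model and the results, and Section~\ref{sec:scope} examines the assumptions. Section~\ref{sec:mech} states the probabilistic tools, and Section~\ref{sec:disc} records what remains open. The proofs are in the supplement that follows the references.

\section{Model, estimators, and main results}\label{sec:main}

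\subsection{Hawkes processes with unbounded memory}
Fix a nonincreasing integrable function $w:[0,\infty)\to[0,1]$ and put $\bar w(t)=\int_t^\infty w$. A \emph{past} is a $D$-tuple $x$ of measures on the lags $(0,\infty)$, each the sum of a counting measure and an absolutely continuous measure, with $\fC(x)<\infty$. Here
\[
\fC(x)=\sum_j\int w\dd x_j,\qquad d(x,y)=\sum_j\int w\dd|x_j-y_j|.
\]
The absolutely continuous parts serve only for imputation. For $\theta\in\R^p$ let
\begin{equation}\label{eq:model}
\lambda_i(x;\theta)=\phi_{\theta,i}\Bigl(\nu_{\theta,i}+\sum_{j=1}^D\int h_{\theta,ij}\dd x_j\Bigr),\qquad i=1,\dots,D.
\end{equation}
For a simple $D$-variate point process $N$ on $\R$, let $x_t$ record the lags of the events strictly before $t$, and put $\fC_t=\fC(x_t)$. Under $\Pp_{\ts}$, the process has intensity $\lambda(x_t;\ts)$ for $t\ge0$. A \emph{stationary solution} is a stationary law with finite mean rate that has this intensity on all of $\R$.

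Let $J_k=[k,k+1)$, and let $N(J_k)$ count the events of all types in $J_k$. The history $N|_{(-\infty,0)}$ is an \emph{admissible start} if, for fixed constants $\xi_0,\beta_0>0$,
\begin{equation}\label{eq:start}
\E\exp\Bigl\{\xi_0\sum_{k<0}a_kN(J_k)\Bigr\}\le\exp\Bigl\{\beta_0\sum_{k<0}a_k\Bigr\}\qquad\text{for all }a_k\in[0,1].
\end{equation}
This covers the empty history, any fixed history with bounded unit counts, and the stationary history (Lemma~\ref{lem:exp}). We call the model \emph{absolutely subcritical} if the spectral radii of the matrices $(\operatorname{Lip}(\phi_{\theta,i})\int|h_{\theta,ij}|)_{ij}$ are bounded by a constant less than one over the set $\Theta_0$ of possible true values. This is the condition of Br\'emaud and Massouli\'e \cite{BM}.

\subsection{Compensator moments}
The estimator uses a predictable surrogate $z_t$ for $x_t$. We treat two observation schemes.
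\begin{itemize}[leftmargin=2.6em]
\item[(K)] \emph{Known history.} The start is admissible and $z_t=x_t$.
\item[(U)] \emph{Unobserved history.} The past $z_t$ consists of the lags of the events in $[0,t)$ together with the measures $\hat\mu_j(t)\dd u$ on the lags $u>t$, where
\[
\hat\mu_j(t)=\min\{\bar\mu,\ N_j([0,t))/t\}.
\]
We require one of the following.
\begin{itemize}[leftmargin=2.6em]
\item[(U1)] The process is stationary, the model is absolutely subcritical, and the constant $\bar\mu$ bounds the stationary mean rates $\mu_j$ over $\Theta_0$.
\item[(U2)] $\sqrt t\,\bar w(t)\to0$. The start is any admissible one and $\bar\mu\ge0$ is arbitrary.
\end{itemize}
\end{itemize}
All results hold in both schemes unless stated otherwise. A \emph{weight} is a measurable map $x\mapsto\sH_\theta(x)\in\R^{q\times D}$. Put
\[
\Psi_T(\theta)=\int_0^T\sH_\theta(z_t)\{\dd N(t)-\lambda(z_t;\theta)\dd t\}.
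\]
The GMM estimator $\hat\theta_T$ is a measurable minimizer of $\Psi_T^\top W\Psi_T$ over $\Theta$. Writing $\pi_\theta Z$ for the mean of $Z(x_0)$ under the stationary solution, and $\Lambda=\operatorname{diag}(\lambda)$, define
\[
g(\theta,\ts)=\pi_{\ts}\bigl[\sH_\theta\{\lambda(\cdot;\ts)-\lambda(\cdot;\theta)\}\bigr],\quad
A(\theta)=\pi_\theta[\sH_\theta\,\partial_\theta\lambda],\quad
\Omega(\theta)=\pi_\theta[\sH_\theta\Lambda\sH_\theta^\top].
\]
The score weight $S_\theta=(\partial_\theta\lambda)^\top\Lambda^{-1}$ makes $\Psi_T$ the gradient of
\[
\ell_T(\theta)=\sum_i\int_0^T\{\log\lambda_i(z_t;\theta)\dd N_i(t)-\lambda_i(z_t;\theta)\dd t\}.
\]
For this weight $A=\Omega=I$, the Fisher information. The MLE is a measurable maximizer of $\ell_T$ over $\Theta$.

\subsection{Standing assumptions}
\begin{assumption}\label{ass}
The sets $\Theta_0\subset\Theta^\circ$ and $\Theta\subset K_\Theta\subset\R^p$ are compact, $K_\Theta$ is convex, and $B<\infty$.
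\begin{enumerate}[label=(\alph*)]
\item \emph{Links.} The baselines are $C^3$ on $K_\Theta$. The map $(\theta,y)\mapsto\phi_{\theta,i}(y)$ is $C^3$ for $\theta\in K_\Theta$ and $y$ in an interval containing all arguments in \eqref{eq:model}. There $\phi\ge\underline\lambda>0$, $\partial_y\phi$ is bounded, and the derivatives up to order three grow at most polynomially in $y$, uniformly in $\theta$.
\item \emph{Kernels.} The kernels are $C^3$ in $\theta\in K_\Theta$, and $|\nabla_\theta^kh_{\theta,ij}|\le Bw$ for $0\le k\le3$.
\item \emph{Stability.} For $\theta\in\Theta_0$ there are kernels $0\le\kappa_{\theta,ij}\le Bw$ such that
\[
\lambda_i(x;\theta)\le B+\sum_j\int\kappa_{\theta,ij}\dd x_j,\qquad \sup_{\theta\in\Theta_0}\rho\Bigl(\int\kappa_\theta\Bigr)<1,
\]
where $\rho(\cdot)$ is the spectral radius. Each $\theta\in\Theta_0$ has at most one stationary solution.
\item \emph{Model identification.} For $\ts\in\Theta_0$ and $\theta\in\Theta$, the equality $\lambda(\cdot;\theta)=\lambda(\cdot;\ts)$ holds $\pi_{\ts}$-a.s.\ only if $\theta=\ts$. The matrix $I(\ts)$ is nonsingular.
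\item \emph{Weights.} The weight is $C^2$ in $\theta\in K_\Theta$. For some $m,m'\ge0$,
\[
\|\sH_\theta\|\le B(1+\fC)^m,\qquad \|\nabla_\theta\sH_\theta\|+\|\nabla^2_\theta\sH_\theta\|\le B(1+\fC)^{m'}.
\]
On each set $\{\fC\le L\}$, $\sH_\theta$ is $d$-Lipschitz uniformly in $\theta$.
\item \emph{Moment identification.} The smallest singular value of $A$ is bounded away from zero on $\Theta_0$. For each $\eps>0$, so is $|g(\theta,\ts)|$ over $\ts\in\Theta_0$ and $\theta\in\Theta$ with $|\theta-\ts|\ge\eps$.
\end{enumerate}
\end{assumption}
A stationary solution exists by Theorem~\ref{thm:erg}. The dimensions $p,q,D$ are fixed. Constants below do not depend on $T$, $r$, $\ts\in\Theta_0$ or the admissible start.

\subsection{Rates, limits, and efficiency}
\begin{theorem}[GMM deviation bound]\label{thm:rate}
Assume (a)--(c), (e) and (f). Let $W$ be symmetric, possibly data dependent, with eigenvalues in $[1/B,B]$. There is $K<\infty$ such that, for all $T\ge1$ and $r\ge1$,
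\begin{equation}\label{eq:rate}
\sup_{\ts\in\Theta_0}\Pp_{\ts}\Bigl(|\hat\theta_T-\ts|>K\Bigl\{\sqrt{\frac rT}+\frac{r^{m+1}}T\Bigr\}\Bigr)\le e^{-r}.
\end{equation}
For bounded weights this gives the sub-Gaussian bound
\begin{equation}\label{eq:subg}
\sup_{\ts\in\Theta_0}\Pp_{\ts}\bigl(|\hat\theta_T-\ts|>K'\sqrt{r/T}\bigr)\le e^{-r},\qquad T,r\ge1.
\end{equation}
\end{theorem}
Taking $r=c\log T$ recovers \eqref{eq:DK}, and a fixed $r$ removes the logarithm. The first term dominates for $r\le T^{1/(2m+1)}$. Below that threshold we can identify the constant.

\begin{theorem}[Exact limits]\label{thm:lim}
In Theorem~\ref{thm:rate}, fix $W$ and $\ts\in\Theta_0$. At $\ts$ put $\Gamma=(A^\top WA)^{-1}A^\top W$ and $V=\Gamma\Omega\Gamma^\top$, and let $\sigma^2$ be the largest eigenvalue of $V$.
\begin{enumerate}[label=(\roman*)]
\item $\sqrt T(\hat\theta_T-\ts)\Rightarrow N_p(0,V)$, with convergence of all moments. This remains true along true values $\ts_T\to\ts$ in $\Theta_0$, and for matrices $W_T\to W$ in probability with eigenvalues in $[1/B,B]$.
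\item If $y_T\to\infty$ and $y_T=o(T^{1/(4m+2)})$, then
\[
y_T^{-2}\log\Pp_{\ts}\bigl(\sqrt T|\hat\theta_T-\ts|>y_T\bigr)\to-\frac1{2\sigma^2}.
\]
\item Almost surely, $\displaystyle\limsup_{T\to\infty}\sqrt{\frac T{2\log\log T}}\,|\hat\theta_T-\ts|=\sigma$.
\end{enumerate}
\end{theorem}
By (ii), for fixed $\ts$ the probability in \eqref{eq:DK} equals $T^{-K^2/(2\sigma^2)+o(1)}$. Part (iii) replaces the almost-sure rate $\sqrt{\log T/T}$ of \cite[Corollary 2.7]{DK} by the exact one.

\begin{theorem}[Likelihood]\label{thm:mle}
Assume (a)--(d). The score satisfies (e) for some $m$.
\begin{enumerate}[label=(\roman*)]
\item The MLE satisfies \eqref{eq:rate} and the conclusions of Theorem~\ref{thm:lim}, with $V=I(\ts)^{-1}$.
\item In scheme (K), the MLE satisfies \eqref{eq:subg}, whatever the value of $m$.
\item In either scheme, there is an estimator that satisfies \eqref{eq:subg} and equals the MLE with probability tending to one, uniformly over $\Theta_0$.
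\end{enumerate}
\end{theorem}

The next two results show that both terms of \eqref{eq:rate} are needed.

\begin{theorem}[Lower bounds]\label{thm:low}
Assume (a)--(d), and let $\theta_0$ be interior to $\Theta_0$. Suppose that the start is empty, or that it is stationary and the model is absolutely subcritical. Let $\tilde\theta_T$ be any estimators based on $N|_{[0,T]}$.
\begin{enumerate}[label=(\roman*)]
\item There is $c>0$, independent of $\tilde\theta_T$, such that for $1/c\le r\le cT$,
\[
\sup_{\theta\in\Theta_0}\Pp_\theta\bigl(|\tilde\theta_T-\theta|\ge c\sqrt{r/T}\bigr)\ge e^{-r}.
\]
\item Let $\mathsf l\ge0$ be continuous and symmetric, with convex sublevel sets and polynomial growth. Then, with $Z\sim N_p(0,I(\theta_0)^{-1})$,
\[
\lim_{R\to\infty}\liminf_{T\to\infty}\sup_{|\theta-\theta_0|\le R/\sqrt T}\E_\theta\,\mathsf l\bigl(\sqrt T(\tilde\theta_T-\theta)\bigr)\ge\E\,\mathsf l(Z).
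\]
The MLE and the estimator of Theorem~\ref{thm:mle}(iii) attain equality, computed in scheme (K) for the empty start and (U1) for the stationary start.
\end{enumerate}
\end{theorem}

\begin{proposition}[The burst term is necessary]\label{prop:burst}
Let $m>0$, $D=1$ and $w=\1_{[0,1]}$. Take $\lambda=\theta+\fC/(4m+4)$, $\sH=(1+\fC)^m$, $\Theta=[1,3]$ and $\ts=2$, in scheme (K) with empty or stationary start. There is $c>0$ such that, for large $T$ and $T^{1/(2m+1)}\le r\le T^{1/(m+1)}$,
\[
\Pp_{\ts}\bigl(|\hat\theta_T-\ts|\ge c\,r^{m+1}/T\bigr)\ge e^{-r}.
\]
\end{proposition}
This example satisfies the assumptions of \cite{DK} and violates \eqref{eq:subg}. It also shows that the range in Theorem~\ref{thm:lim}(ii) is maximal, since the limit there is $0$ when $T^{1/(4m+2)}\ll y_T\ll\sqrt T$. The two regimes are those of i.i.d.\ sums with stretched-exponential tails \cite{Nag}.

\section{Assumptions, examples, and scope}\label{sec:scope}
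The first part of (c) restricts only excitation. For nondecreasing links one may take $\kappa_{\theta,ij}=\operatorname{Lip}(\phi_{\theta,i})h^+_{\theta,ij}$, and for bounded links $\kappa=0$. The second part is what makes $g$ well defined. It holds under either of two checkable conditions.

\begin{proposition}[Uniqueness]\label{prop:uniq}
Assume (a), (b) and the first part of (c). Each $\theta\in\Theta_0$ has at most one stationary solution if (i) the model is absolutely subcritical, or (ii) $\int_0^\infty\bar w^2<\infty$.
\end{proposition}
Case (i) is due to \cite{BM} and allows any tail. Case (ii) allows any amount of inhibition, and it implies the tail condition in (U2). It is a point-process analogue of the square-summability criterion of Johansson and \"Oberg \cite{JO} for $g$-measures, where the exponent two cannot be increased \cite{BHS}.

\begin{example}[Compact memory]
Take $w=\1_{[0,a]}$, so that $\fC_t$ is the number of events in $[t-a,t)$. Observing $[-a,T]$ is then scheme (K). Two point configurations either agree on the window or are at distance at least one. Hence every window weight with the polynomial envelopes of \cite{DK} satisfies (e), including discontinuous ones; it is extended to general pasts by ignoring the diffuse part. Theorem~\ref{thm:rate} therefore contains \cite[Theorem 2.4]{DK}, with the link conditions read on the interval spanned by the attainable arguments. Admissible starts need no burn-in. The logarithmic burn-in of \cite{DK} also covers starts with only a first moment, which we do not treat.
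\end{example}

\begin{example}[Signed power laws]
Let the links be known, with $0<\phi_i'\le1$, and let
\[
h_{\theta,ij}(u)=\alpha_{ij}\gamma(1+u)^{-1-\gamma},\qquad \theta=(\nu,\alpha,\gamma),\qquad \alpha\ne0,\qquad \gamma\ge\gamma_0>0.
\]
Part (b) holds with $w(u)=(1+u)^{-1-\gamma'}$ for any $\gamma'\in(0,\gamma_0)$. Part (c) holds if $\rho(|\alpha|)<1$ on $\Theta_0$. It also holds if $\rho(\alpha^+)<1$ on $\Theta_0$ and $\gamma_0>1/2$.

To check (d), suppose that $c+\sum_j\int f_j\dd x_{0,j}=0$ a.s., with $|f_j|\le Cw$. Given the past before $-\ell$, the law of $N$ on $[-\ell,0)$ is equivalent to a Poisson law. Comparing configurations with no event and with one event there gives $f_j=0$ a.e.\ on $(0,\ell)$, for every $\ell$, and then $c=0$. So (d) reduces to the injectivity of $\theta\mapsto(\nu_\theta,h_\theta)$ and of its differential, which is clear here.
\end{example}

\begin{example}[Discarding the past]
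Take a stationary univariate linear model with known kernel $\alpha\gamma(1+u)^{-1-\gamma}$, where $0<\alpha<1$ and $\gamma<1/2$. Estimate $\nu$ with $\sH=1$ and no imputation, that is, $\bar\mu=0$. The root of $\Psi_T$ has error
\[
\frac1T\int_0^T\{\dd N-\lambda(x_t;\ts)\dd t\}+\frac1T\int_0^T\!\!\int_{s<0}h(t-s)\dd N(s)\dd t.
\]
The first term is $O_\Pp(T^{-1/2})$. The second has mean of order $T^{-\gamma}$ and, by Lemma~\ref{lem:bern}, standard deviation $o(T^{-1/2})$. The rate is thus exactly $T^{-\gamma}$, whereas scheme (U1) attains $T^{-1/2}$.
\end{example}

\begin{remark}[Trimming]
Let $\chi_L(x)=\min\{1,(L+1-\fC(x))_+\}$. Replacing $\sH$ by $\chi_L\sH$ changes $g$ by at most $Ce^{-cL}|\theta-\ts|$, and changes $A$ and $\Omega$ by at most $Ce^{-cL}$, because $\fC_0$ has an exponential moment. Any identifying weight can therefore be trimmed to satisfy \eqref{eq:subg} at an arbitrarily small cost in asymptotic variance.
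\end{remark}

\section{The probabilistic mechanism}\label{sec:mech}
The proof in \cite{DK} couples separated blocks in total variation, which uses exponential forgetting. Our proof needs no rate of forgetting. It separates rare bursts, which produce the term $r^{m+1}/T$, from the rest of the path. Put
\[
X_k=1+N(J_k)+\sup_{t\in J_k}\fC_t .
\]
Parts (a)--(c) are in force throughout this section.

\begin{lemma}[Burst decomposition]\label{lem:split}
For each integer $n\ge1$ and each $r\ge1$ there is an event $\cA_{n,r}$ of probability at least $1-e^{-r}$ on which $X_k=Y_k+U_k$ for $0\le k<n$, with $Y_k,U_k\ge0$ and
\[
\sum_{k<n}e^{cY_k}\le Cn,\qquad\sum_{k<n}U_k\le Cr.
\]
\end{lemma}

Outside the bursts, a law of large numbers at exponential speed is enough. We obtain it from the entropy method of Donsker and Varadhan \cite{DV}; compare \cite{Zhu}. Conditioning on an event of probability $e^{-o(T)}$ is too weak to alter the intensity, so the conditioned time averages converge to a stationary solution.

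\begin{theorem}[Exponential ergodic theorem]\label{thm:erg}
Each $\theta\in\Theta_0$ has a stationary solution. If $Z$ is measurable, bounded and $d$-Lipschitz, then $\theta\mapsto\pi_\theta Z$ is continuous on $\Theta_0$. Moreover, for each $\eps>0$ there are $c,C>0$, depending on $Z$ and $\eps$, such that for all admissible starts and all $T\ge1$,
\[
\sup_{\ts\in\Theta_0}\Pp_{\ts}\Bigl(\Bigl|\frac1T\int_0^TZ(x_t)\dd t-\pi_{\ts}Z\Bigr|>\eps\Bigr)\le Ce^{-cT}.
\]
\end{theorem}

We apply these two results to difference quotients in $\theta$. The error is then proportional to $|\theta-\ts|$, and a net of fixed size suffices. This is why no logarithm appears.

\begin{proposition}[Uniform expansion]\label{prop:exp}
Assume also (e), and let $\eps>0$ and $T,r\ge1$. With probability at least $1-e^{-r}-C_\eps e^{-c_\eps T}$, simultaneously for all $\theta\in K_\Theta$,
\begin{equation}\label{eq:exp}
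|\Psi_T(\theta)-\Psi_T(\ts)-Tg(\theta,\ts)|\le\eps T|\theta-\ts|+Cr^{m+1}.
\end{equation}
\end{proposition}

Imputation in scheme (U1) rests on a Bernstein inequality for linear statistics. We derive it from the Clark--Ocone formula, as in \cite{Wu}. The bound on the response to one inserted event comes from the coupling of \cite{BM}, and it is also central in \cite{WZ}.

\begin{lemma}[Linear statistics]\label{lem:bern}
If $N$ is stationary and the model is absolutely subcritical, then for $f\in L^1\cap L^\infty$ and $r\ge1$,
\[
\Bigl\|\int f(s)\{\dd N_j(s)-\mu_j\dd s\}\Bigr\|_{L^r(\Pp)}\le C\bigl(\sqrt r\,\|f\|_2+r\|f\|_\infty\bigr).
\]
\end{lemma}
A nonincreasing integrable $w$ has $tw(t)\to0$, so $\int_t^\infty w^2=o(1/t)$. The contribution of the unobserved past to the intensity at time $t$ therefore fluctuates by $o(t^{-1/2})$, although its mean may decay arbitrarily slowly. Only the mean has to be imputed.

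\section{Discussion}\label{sec:disc}
Compact memory plays no role in the accuracy of compensator estimators. Their tails are governed by the growth of the weight, and trimming restores Gaussian tails.

Three limitations remain. The constants in Theorem~\ref{thm:erg}, and hence $K$ in \eqref{eq:rate}, come from a compactness argument and are not explicit. With an unobserved history, we do not cover models that fail both absolute subcriticality and the condition $\sqrt t\,\bar w(t)\to0$. Finally, the dimensions are fixed and the links are smooth, so growing moment libraries and the exact rectifier are outside our scope.

\begin{thebibliography}{99}\small
\bibitem{BHS} N. Berger, C. Hoffman and V. Sidoravicius (2018). Non-uniqueness for specifications in $\ell^{2+\epsilon}$. \emph{Ergodic Theory Dynam. Systems} 38, 1342--1352.
\bibitem{BM} P. Br\'emaud and L. Massouli\'e (1996). Stability of nonlinear Hawkes processes. \emph{Ann. Probab.} 24, 1563--1588.
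\bibitem{CY} S. Clinet and N. Yoshida (2017). Statistical inference for ergodic point processes and application to limit order book. \emph{Stochastic Process. Appl.} 127, 1800--1839.
\bibitem{CGMT} M. Costa, C. Graham, L. Marsalle and V. C. Tran (2020). Renewal in Hawkes processes with self-excitation and inhibition. \emph{Adv. in Appl. Probab.} 52, 879--915.
\bibitem{DK} L. Davis and C. Kresin (2026). Optimal estimating equations for compact-memory Hawkes processes. arXiv:2606.22730.
\bibitem{DZ} A. Dembo and O. Zeitouni (1998). \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan (1983). Asymptotic evaluation of certain Markov process expectations for large time IV. \emph{Comm. Pure Appl. Math.} 36, 183--212.
\bibitem{DR} M. Duverger and J. Rousseau (2026). The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.
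\bibitem{DvZ} K. Dzhaparidze and J. H. van Zanten (2001). On Bernstein-type inequalities for martingales. \emph{Stochastic Process. Appl.} 93, 109--117.
\bibitem{HRR} N. R. Hansen, P. Reynaud-Bouret and V. Rivoirard (2015). Lasso and probabilistic inequalities for multivariate point processes. \emph{Bernoulli} 21, 83--143.
\bibitem{HM} M. Herrera-Mar\'in (2026). Minimax and adaptive inference for branching ratios under long memory. arXiv:2609.38267.
\bibitem{HS} C. C. Heyde and D. J. Scott (1973). Invariance principles for the law of the iterated logarithm for martingales and processes with stationary increments. \emph{Ann. Probab.} 1, 428--436.
\bibitem{JO} A. Johansson and A. \"Oberg (2003). Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10, 587--601.
\bibitem{LP} G. Last and M. D. Penrose (2011). Martingale representation for Poisson processes with applications to minimal variance hedging. \emph{Stochastic Process. Appl.} 121, 1588--1606.
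\bibitem{Leb} T. Leblanc (2025). Exponential moments for Hawkes processes under minimal assumptions. arXiv:2505.15253.
\bibitem{Nag} A. V. Nagaev (1969). Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold I. \emph{Theory Probab. Appl.} 14, 51--64.
\bibitem{Ogata} Y. Ogata (1978). The asymptotic behaviour of maximum likelihood estimators for stationary point processes. \emph{Ann. Inst. Statist. Math.} 30, 243--261.
\bibitem{PP} A. Pakes and D. Pollard (1989). Simulation and the asymptotics of optimization estimators. \emph{Econometrica} 57, 1027--1057.
\bibitem{Reb} R. Rebolledo (1980). Central limit theorems for local martingales. \emph{Z. Wahrsch. Verw. Gebiete} 51, 269--286.
\bibitem{Tsy} A. B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem{VW} A. W. van der Vaart and J. A. Wellner (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
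\bibitem{WZ} Y. Wang and L. Zhu (2026). Moderate deviations for nonlinear Hawkes processes. arXiv:2609.10203.
\bibitem{Wu} L. Wu (2000). A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118, 427--438.
\bibitem{Zhu} L. Zhu (2014). Process-level large deviations for nonlinear Hawkes point processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 50, 845--871.
\end{thebibliography}

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\Large\bfseries Supplement: proofs\end{center}

We write $\lambda_i(t)=\lambda_i(x_t;\ts)$ and $\dd M_i=\dd N_i-\lambda_i(t)\dd t$, and let $\fC_t^-$ be the part of $\fC_t$ due to events before time $0$. For a random variable, $\|\cdot\|_r$ is the $L^r(\Pp)$ norm. The exponent $m'\ge1$ may be enlarged from line to line.

By (a), (b) and the chain rule, uniformly on $K_\Theta$:
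\begin{itemize}
\item $\lambda\le C(1+\fC)$, and its $\theta$-derivatives up to order three are at most $C(1+\fC)^{m'}$;
\item $\lambda$ is $d$-Lipschitz, and $\partial_\theta\lambda$ is $d$-Lipschitz on each set $\{\fC\le L\}$.
\end{itemize}
In particular the score satisfies (e). Since $\lambda(t)\le C\{1+\fC_0+N([0,t))\}$, a history determines a unique nonexplosive law for the future. We use repeatedly that, for predictable $f_i$, the process
\[
\exp\Bigl\{\sum_i\int f_i\dd N_i-\sum_i\int(e^{f_i}-1)\lambda_i\dd t\Bigr\}
\]
is a supermartingale, and that $e^y-1-y\le y^2$ for $|y|\le1$.

\section{Exponential moments and bursts}
This section does not use the uniqueness in (c). For $\varphi\ge0$, put $v_k=\sup_{s\in J_k}\int_s^\infty\varphi(t)w(t-s)\dd t$. Monotonicity of $w$ gives
\begin{equation}\label{eq:cells}
\int\varphi(t)\fC_t\dd t\le\sum_kv_kN(J_k),\qquad\sup_kv_k\le C\|\varphi\|_\infty,\qquad\sum_kv_k\le C\|\varphi\|_1.
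\end{equation}
The next lemma is a version of the bounds in \cite{Leb}, proved here with a supermartingale.

\begin{lemma}\label{lem:exp}
There are $\xi,\beta>0$ such that, for every admissible start and every stationary solution,
\[
\E\exp\Bigl\{\xi\sum_{k\in\mathbb Z}a_kN(J_k)\Bigr\}\le\exp\Bigl\{\beta\sum_ka_k\Bigr\}\qquad\text{for all }a_k\in[0,1].
\]
\end{lemma}
\begin{proof}
The matrices $G=\int\kappa_\theta$ lie in a compact set on which the spectral radius is less than one. Hence there is $\gamma>1$ with $\sum_n\gamma^n\|G^n\|\le C$. Let $f=\xi\sum_ka_k\1_{J_k}$; by monotone convergence we may assume that its support is compact. The Neumann series solves
\[
b_j(s)=f(s)+\gamma\sum_i\int_s^\infty b_i(t)\kappa_{\theta,ij}(t-s)\dd t,
\]
with $b\ge0$, $\|b\|_\infty\le C\xi$ and $\|b\|_1\le C\|f\|_1$. For small $\xi$ we have $e^{b_i}-1\le\gamma b_i$. By (c) and Fubini's theorem, for a starting time $s_0$,
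\[
\sum_i\int_{s_0}^\infty(e^{b_i}-1)\lambda_i\dd t\le C\|f\|_1+\sum_j\int_{[s_0,\infty)}(b_j-f)\dd N_j+R_{s_0},
\]
where $R_{s_0}=C\int_{s_0}^\infty|b(t)|\int_{s<s_0}w(t-s)N(\dd s)\dd t$. The exponential supermartingale then gives
\[
\E\Bigl[\exp\Bigl\{\int_{[s_0,\infty)}f\dd N-R_{s_0}\Bigr\}\Bigm|N|_{(-\infty,s_0)}\Bigr]\le e^{C\|f\|_1}.
\]
For an admissible start, take $s_0=0$, bound $R_0$ by \eqref{eq:cells}, and apply \eqref{eq:start} with $\xi$ small. For a stationary solution, $\E R_{s_0}\le C\int_{s_0}^\infty|b(t)|\bar w(t-s_0)\dd t\to0$ as $s_0\to-\infty$, and Fatou's lemma applies.
\end{proof}
The constants for stationary solutions do not involve $\xi_0,\beta_0$, so we may assume that stationary starts are admissible.

We have $X_k\le1+\sum_{l\ge0}c_lN(J_{k-l})$ for a summable sequence $(c_l)$. After changing $\xi$ and $\beta$, it follows that
\begin{equation}\label{eq:X}
\E\exp\Bigl\{\xi\sum_{k\in\mathcal S}X_k\Bigr\}\le e^{\beta|\mathcal S|}\qquad\text{for finite }\mathcal S\subset\{0,1,\dots\}.
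\end{equation}
Also $\fC_t^-\le\sum_{l\ge0}w(t+l)N(J_{-l-1})$. These coefficients are at most $w(t)$, and their sum is at most $w(t)+\bar w(t)$. Thus
\begin{equation}\label{eq:minus}
\|\fC_t^-\|_r\le C\{\bar w(t)+rw(t)\}.
\end{equation}
Integrated over $t\in[0,T]$, the coefficients are bounded and have sum $o(T)$. Since $d(z_t,x_t)\le\fC_t^-+C\bar w(t)$, Chernoff's bound gives
\begin{equation}\label{eq:zx}
\Pp\Bigl(\int_0^Td(z_t,x_t)\dd t>\eps T\Bigr)\le C_\eps e^{-c_\eps T},\qquad\Pp\bigl(N([0,T])>CT\bigr)\le e^{-T}.
\end{equation}
Note also that $\fC(z_t)\le\fC_t+C$.

\subsection{Proof of Lemma~\ref{lem:split}}
Let $\cA_{n,r}$ be the event that every nonempty $\mathcal S\subset\{0,\dots,n-1\}$, of size $s$, satisfies
\[
\xi\sum_{k\in\mathcal S}X_k\le r+s\{\beta+1+\log(en/s)\}.
\]
By \eqref{eq:X} and $\binom ns\le(en/s)^s$, its complement has probability at most $\sum_{s\ge1}e^{-r-s}\le e^{-r}$. Take $\mathcal S=\{k:X_k>L\}$ and use $s\log(ey/s)\le y$. On $\cA_{n,r}$ this gives
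\[
\xi\sum_{k<n}(X_k-L)_+\le r+ne^{\beta+1-\xi L}\qquad\text{for all }L\ge0.
\]
Put $L_*=\xi^{-1}\log_+(n/r)$, $Y_k=\min(X_k,L_*)$ and $U_k=X_k-Y_k$. The case $L=L_*$ gives $\sum U_k\le Cr$. For $0\le L<L_*$ we have $r\le ne^{-\xi L}$, so $\#\{k:Y_k>L+1\}\le Cne^{-\xi L}$. This set is empty for $L\ge L_*$. Summing over integers $L$ gives $\sum e^{\xi Y_k/2}\le Cn$.\qed

\medskip
A nondecreasing $\varphi\ge0$ satisfies $\varphi(X_k)\le\varphi(2Y_k)+\varphi(2U_k)$. Hence on $\cA_{n,r}$, for fixed $a\ge1$ and all $\delta,L\ge0$,
\begin{gather}
\max_{k<n}X_k\le C(\log n+r),\qquad\sum_{k<n}X_k^a\le C(n+r^a),\label{eq:b1}\\
\sum_{k<n}\min\{\delta X_k^{m'},X_k^a\}\1\{X_k>L\}\le C(\delta ne^{-cL}+r^a).\label{eq:b2}
\end{gather}

\section{Proof of Theorem~\ref{thm:erg}}
Let $\theta_n\to\theta$ in $\Theta_0$ and $T_n\to\infty$. Let $\Pp_n$ have parameter $\theta_n$ and an admissible start, and let $E_n$ be events with $\log\Pp_n(E_n)=o(T_n)$. Define $Q_n$ as the law of $N$ under $\Pp_n(\cdot\mid E_n)$, seen from an independent uniform time in $[0,T_n]$. We claim that $\theta$ has a stationary solution and that
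\begin{equation}\label{eq:claim}
Q_nZ(x_0)\to\pi_\theta Z.
\end{equation}
We use the following consequence of Jensen's inequality:
\begin{equation}\label{eq:ent}
\E_n[Y\mid E_n]\le\log\E_ne^Y+\log\{1/\Pp_n(E_n)\}.
\end{equation}

\emph{Step 1: counts.} The integral $\int_0^{T_n}N(J_l+t)\dd t$ is at most the total count in $T_n+3$ cells. By Lemma~\ref{lem:exp} and \eqref{eq:ent}, $Q_nN(J_l)\le C$ for all $l$ and all large $n$. For an integer $\ell\ge1$, let $x^\ell$ be the restriction of $x$ to lags at most $\ell$. Then
\begin{equation}\label{eq:tail}
Q_n\fC_{-\ell}\le C,\qquad Q_n\fC_0\le C,\qquad Q_nd(x_0,x_0^\ell)\le C\bar w(\ell-1).
\end{equation}

\emph{Step 2: a limit law.} Let $\Pi$ be the unit Poisson law on the window $[-\ell,\ell)$, and let $F$ be an event of that window. Put $F_L=F\cap\{N([-\ell,\ell))\le L,\ \fC_{-\ell}\le L\}$. For $t\ge\ell$, the shift of $F_L$ by $t$ has conditional probability at most $\eta=C_{\ell,L}\Pi(F)$ given the past before $t-\ell$. Indeed, on this event the likelihood ratio with respect to $\Pi$ is at most $e^{2D\ell}\{C(1+2L)\}^L$.

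Along $k$ such shifts spaced $2\ell$ apart, the number $Y$ of occurrences therefore has $\E_ne^Y\le e^{2\eta k}$. Apply \eqref{eq:ent}, average over the first shift in $[\ell,3\ell)$, and use Step 1. This gives
\begin{equation}\label{eq:ac}
\limsup_nQ_n(F)\le2C_{\ell,L}\Pi(F)+C_\ell/L\qquad\text{for every }L.
\end{equation}

Fix a free ultrafilter, and let $Q(F)$ be the limit of $Q_n(F)$ along it. On each window $Q$ is finitely additive. By \eqref{eq:ac} it is countably additive and absolutely continuous with respect to $\Pi$. Kolmogorov's theorem extends $Q$ to the law of a simple point process on $\R$.

This law is stationary, because a shift by $s$ changes $Q_n(F)$ by at most $2|s|/T_n$. It has finite mean rate by Step 1. Along the ultrafilter, expectations of bounded measurable window functionals converge. By \eqref{eq:tail}, so does $Q_nZ(x_0)$.

\emph{Step 3: its intensity.} Let $a(x)$ be measurable with $|a|\le1$, depending only on lags at most $\ell_0$. For $\ell\ge\max(\ell_0,1)$, let $a'$ equal $a$ when $x^\ell$ has at most $L$ events, and $0$ otherwise. For $|\eta|\le1$,
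\[
\E_n\exp\Bigl\{\eta\int_0^{T_n}a'(x_t)\dd M_j-\eta^2\int_0^{T_n}\lambda_j(t)\dd t\Bigr\}\le1.
\]
By \eqref{eq:ent} and Step 1, $\eta\,\E_n[\int_0^{T_n}a'\dd M_j\mid E_n]\le C\eta^2T_n+o(T_n)$. Letting $\eta\to0$ from both sides shows that this conditional mean is $o(T_n)$.

The window functional $\int_0^1a'(x_t)\dd N_j$ is bounded by $L+1$. Its $Q_n$-mean is therefore $T_n^{-1}\E_n[\int_0^{T_n}a'\dd N_j\mid E_n]+o(1)$, which equals $Q_n\{a'(x_0)\lambda_j(x_0;\theta_n)\}+o(1)$. The window functionals $a'(x)\lambda_j(x^\ell;\theta_n)$ are bounded and converge uniformly. Passing to the limit and using \eqref{eq:tail},
\[
\Bigl|Q\int_0^1a'(x_t)\dd N_j-Q\{a'(x_0)\lambda_j(x_0^\ell;\theta)\}\Bigr|\le C\bar w(\ell-1),
\]
with $C$ independent of $L$. Let $L\to\infty$ and then $\ell\to\infty$. We obtain
\[
Q\int_0^1a(x_t)\dd N_j=Q\{a(x_0)\lambda_j(x_0;\theta)\}.
\]
By stationarity and the monotone class theorem, $Q\int a(t,x_t)\dd N_j=Q\int a(t,x_t)\lambda_j(x_t;\theta)\dd t$ for all measurable $a\ge0$. Every predictable process has the form $a(t,x_t)$, so $Q$ is a stationary solution. It is the only one by (c). Since the ultrafilter was arbitrary, \eqref{eq:claim} follows.

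\emph{Step 4: conclusion.} Empty starts with trivial conditioning give existence. Stationary starts with trivial conditioning give $\pi_{\theta_n}Z\to\pi_\theta Z$.

If the exponential bound failed, there would be $\theta_n$, admissible starts and $T_n\to\infty$ for which the deviation has probability at least $e^{-T_n/n}$. Passing to a subsequence, and replacing $Z$ by $-Z$ if necessary, we may assume that $\theta_n\to\theta$ and that
\[
E_n=\Bigl\{T_n^{-1}\int_0^{T_n}Z(x_t)\dd t>\pi_{\theta_n}Z+\eps\Bigr\}
\]
has $\log\Pp_n(E_n)=o(T_n)$. Then \eqref{eq:claim} gives $\pi_\theta Z\ge\pi_\theta Z+\eps$, a contradiction.\qed

\medskip
If $Z$ is bounded and $d$-Lipschitz on $\{\fC\le L+1\}$, then $\chi_LZ$ is bounded and $d$-Lipschitz everywhere. With \eqref{eq:X}, this extends the continuity statement to polynomially bounded, locally Lipschitz functionals. In particular $A$, $\Omega$ and $I$ are continuous on $\Theta_0$.

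\section{Coupling and uniqueness}
Suppose that the model is absolutely subcritical. Put $\kappa_{ij}=\operatorname{Lip}(\phi_{\theta,i})|h_{\theta,ij}|$, and let $\psi$ be the sum of the entries of $\sum_{n\ge1}\kappa^{*n}$. Then $\|\psi\|_1\le C$.

Construct two processes after time $s_0$ by thinning the same unit Poisson measures $\Pi_i(\dd s,\dd y)$, keeping the points with $y\le\lambda_i(s)$. Suppose that their histories up to $s_0$ differ by the measure $\Delta$. Disagreements of type $i$ occur at rate $|\lambda_i-\lambda_i'|$, which is at most the convolution of $\kappa$ with the earlier disagreements. Iterating this renewal inequality, as in \cite{BM}, gives
\begin{equation}\label{eq:resp}
\sum_i\E\bigl[|\lambda_i(t)-\lambda_i'(t)|\bigm|\text{histories}\bigr]\le\int\psi(t-s)\,\Delta(\dd s),\qquad t>s_0.
\end{equation}
For two stationary histories, the mean of the right side is at most $C\int_{t-s_0}^\infty\psi$. This tends to zero as $s_0\to-\infty$, which proves Proposition~\ref{prop:uniq}(i).

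\subsection{Proof of Lemma~\ref{lem:bern}}
By truncation, assume that $f$ has compact support, and take $s_0$ to its left. Put $F=\int f\dd N_j$, and let $\cH$ be the history at $s_0$. Given $\cH$, the variable $F$ is a square-integrable functional of the Poisson measures. The Clark--Ocone formula \cite{LP} states that
\[
Y:=F-\E[F\mid\cH]=\sum_i\int\varphi_i(s,y)\{\Pi_i(\dd s,\dd y)-\dd s\dd y\}.
\]
Here $\varphi_i(s,y)$ is the predictable conditional mean of the change in $F$ caused by adding the point $(s,y)$ to $\Pi_i$. Such a point has no effect unless $y\le\lambda_i(s)$. By \eqref{eq:resp},
\[
|\varphi_i(s,y)|\le\tilde f(s)\1\{y\le\lambda_i(s)\},\qquad\tilde f(s)=|f(s)|+\int_0^\infty|f(s+u)|\psi(u)\dd u.
\]
Young's inequality gives $\|\tilde f\|_a\le C\|f\|_a$ for $a=2,\infty$. For $|\eta|\|f\|_\infty\le c$, the exponential supermartingale and the Cauchy--Schwarz inequality give
\[
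\E e^{\eta Y}\le\Bigl(\E\exp\Bigl\{4\eta^2\sum_i\int\tilde f^2\lambda_i\dd t\Bigr\}\Bigr)^{1/2}\le\exp\{C\eta^2\|f\|_2^2\}.
\]
The last step uses \eqref{eq:cells} and Lemma~\ref{lem:exp}.

Applying \eqref{eq:resp} to two independent stationary histories shows that $\E[F\mid\cH]\to\E F$ in $L^1$ as $s_0\to-\infty$. By Fatou's lemma, $F-\E F$ obeys the same bound. The moment inequality follows by integrating the resulting Bernstein tail.\qed

\subsection{Proof of Proposition~\ref{prop:uniq}(ii)}
Let $P^T$ and $P'^T$ be the laws of $N|_{[0,T]}$ for parameters $\theta,\theta'$ and random histories $\cH,\cH'$, coupled in any way. Let $x_t'$ be $x_t$ with $\cH$ replaced by $\cH'$. We use the likelihood formula, the inequality $a\log(a/b)-a+b\le(a-b)^2/b$, and joint convexity of the Kullback--Leibler divergence. They give
\begin{equation}\label{eq:KL}
\operatorname{KL}(P^T\|P'^T)\le\underline\lambda^{-1}\,\E\int_0^T|\lambda(x_t;\theta)-\lambda(x_t';\theta')|^2\dd t,
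\end{equation}
where the events in $[0,T]$ are generated from $(\theta,\cH)$.

For two stationary solutions with the same $\theta$, \eqref{eq:minus} bounds the right side by $C\int_0^\infty(\bar w^2+w^2)<\infty$, uniformly in $T$. Any two stationary solutions are therefore equivalent on $\sigma(N|_{[0,\infty)})$.

Under a stationary law, a shift-invariant event $E$ agrees a.s.\ with an event of $N|_{[0,\infty)}$. It also agrees a.s.\ with an event of $N|_{(-\infty,s)}$, for each $s$. If $E$ were nontrivial, conditioning on $E$ and on $E^c$ would give two stationary solutions that are singular on $\sigma(N|_{[0,\infty)})$. So every stationary solution is ergodic. The average of two distinct solutions would be a nonergodic solution, and uniqueness follows.\qed

\section{Estimating-map and GMM proofs}
Throughout this section $n=\lceil T\rceil$.

\subsection{Proof of Proposition~\ref{prop:exp}}
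Write $\theta=\ts+\delta v$ with $\delta\ge0$ and $|v|=1$, and put $\theta_s=\ts+s(\theta-\ts)$. Define
\[
\mathsf a=\int_0^1\partial_v\sH_{\theta_s}\dd s,\qquad\mathsf b=\sH_\theta\int_0^1\partial_v\lambda(\cdot;\theta_s)\dd s.
\]
Then $\delta\mathsf a=\sH_\theta-\sH_{\ts}$ and $\delta\mathsf b=\sH_\theta\{\lambda(\cdot;\theta)-\lambda(\cdot;\ts)\}$. Thus $g(\theta,\ts)=-\delta\,\pi_{\ts}\mathsf b$, and
\begin{equation}\label{eq:dq}
\Psi_T(\theta)-\Psi_T(\ts)=\delta\int_0^T\mathsf a(z_t)\{\dd N-\lambda(z_t;\ts)\dd t\}-\delta\int_0^T\mathsf b(z_t)\dd t.
\end{equation}
Split each integrand using $1=\chi_L(x_t)+\{1-\chi_L(x_t)\}$.

\emph{Bursts.} By (e),
\[
\delta\|\mathsf a\|\le C\min\{\delta(1+\fC)^{m'},(1+\fC)^m\},\qquad\delta|\mathsf b|\le C\min\{\delta(1+\fC)^{m'},(1+\fC)^{m+1}\}.
\]
The part of \eqref{eq:dq} with the factor $1-\chi_L$ therefore receives at most $C\min\{\delta X_k^{m'},X_k^{m+1}\}\1\{X_k>L\}$ from the cell $J_k$. On $\cA_{n,r}$, \eqref{eq:b2} bounds the total by $C(\delta Te^{-cL}+r^{m+1})$. Also $|\pi_{\ts}\{(1-\chi_L)\mathsf b\}|\le Ce^{-cL}$. Fix $L$ so large that the two terms containing $e^{-cL}$ contribute at most $\eps T\delta/2$.

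\emph{Bulk.} In the part with the factor $\chi_L$, replace $\lambda(z_t;\ts)$ and $\mathsf b(z_t)$ by their values at $x_t$. The error is at most $C_L\delta\int_0^Td(z_t,x_t)\dd t$. By \eqref{eq:zx}, this is at most $\eps T\delta/4$ outside an event of probability $C_\eps e^{-c_\eps T}$. It remains to bound
\begin{equation}\label{eq:bulk}
\int_0^T\chi_L(x_t)\mathsf a(z_t)\dd M\qquad\text{and}\qquad\int_0^T(\chi_L\mathsf b)(x_t)\dd t-T\pi_{\ts}(\chi_L\mathsf b)
\end{equation}
by $\eps T/8$ each.

Regard $\mathsf a$ and $\mathsf b$ as indexed by $(\ts,\theta,v)$ in the compact set $\Theta_0\times K_\Theta\times S^{p-1}$. On bounded sets of $\fC$ they are Lipschitz in this index, in the supremum norm. On $\{N([0,T])\le CT\}$, changing the index of $\mathsf a$ and $\mathsf b$ by $\eta$ changes \eqref{eq:bulk} by at most $C_L\eta T$. It is thus enough to prove the bound $\eps T/16$ on a finite net that does not depend on $T$.

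At each point of the net, the first term is a martingale with jumps at most $C_L$ and bracket at most $C_LT$. The exponential supermartingale bounds its deviation probability by $C_\eps e^{-c_\eps T}$. Theorem~\ref{thm:erg} gives the same bound for the second term.\qed

\subsection{The estimating map at the true parameter}
Put $\cM_T=\int_0^T\sH_{\ts}(z_t)\dd M$ and $e_t=|\lambda(z_t;\ts)-\lambda(x_t;\ts)|$. Then
\[
|\Psi_T(\ts)-\cM_T|\le\mathcal B_T:=C\int_0^T(1+\fC_t)^me_t\dd t.
\]

\begin{lemma}\label{lem:truth}
There is a bounded function $\eta(T)\to0$ such that, for $T,r\ge1$, with probability at least $1-Ce^{-r}$,
\[
|\cM_T|\le C(\sqrt{rT}+r^{m+1}),\qquad\mathcal B_T\le\eta(T)\sqrt{rT}+Cr^{m+1}.
\]
Moreover, with probability at least $1-e^{-r}-C_\eps e^{-c_\eps T}$,
\begin{equation}\label{eq:br}
\|\langle\cM\rangle_T-T\Omega(\ts)\|\le\eps T+Cr^{2m+1}.
\end{equation}
\end{lemma}
\begin{proof}
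We may take $r\ge2$. A martingale with jumps at most $j$ satisfies
\[
\Pp(|Y_T|\ge y,\ \langle Y\rangle_T\le v)\le2\exp\Bigl\{-\frac{y^2}{2(v+jy/3)}\Bigr\},
\]
by \cite{DvZ}. On $\cA_{n,r}$, \eqref{eq:b1} bounds the integrand of $\cM$ by $j=C(\log n+r)^m$ and its bracket by $v=C(T+r^{2m+1})$. Apply the inequality to each coordinate, with the integrand set to zero where it exceeds $j$. This gives $|\cM_T|\le C(\sqrt{rv}+rj)$. The first bound follows, because $r\log^mn\le r^{m+1}+\log^{m+1}n$.

The proof of \eqref{eq:br} is that of Proposition~\ref{prop:exp} for a single functional. Use \eqref{eq:b2} with $\delta=1$ and both exponents equal to $2m+1$ for the bursts. Use \eqref{eq:zx} and Theorem~\ref{thm:erg} for the bulk.

In scheme (K), $\mathcal B_T=0$. In scheme (U), we claim that there is a bounded function $\omega(t)\to0$ with
\begin{equation}\label{eq:et}
\|e_t\|_r\le\omega(t)\sqrt{r/t}\qquad\text{for }t\ge r.
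\end{equation}
Recall that $tw(t)\to0$, and note that $r\le\sqrt{rt}$. Under (U2), $e_t\le C\{\fC_t^-+\bar w(t)\}$, so \eqref{eq:minus} gives the claim with $\omega(t)=C\{\sqrt t\,\bar w(t)+tw(t)\}$. Under (U1),
\[
e_t\le C\sum_{i,j}\Bigl|\int_{s<0}h_{\ts,ij}(t-s)\{\dd N_j(s)-\mu_j\dd s\}\Bigr|+C\bar w(t)\sum_j|\hat\mu_j(t)-\mu_j|.
\]
Truncation at $\bar\mu$ does not increase $|\hat\mu_j(t)-\mu_j|$. Lemma~\ref{lem:bern} therefore gives
\[
\|e_t\|_r\le C\bigl\{\sqrt{rw(t)\bar w(t)}+rw(t)+\bar w(t)\sqrt{r/t}\bigr\},
\]
and \eqref{eq:et} follows.

Since $e_t\le C(1+\fC_t)$, the times $t\le r$ contribute at most $Cr^{m+1}$ to $\mathcal B_T$ on $\cA_{\lceil r\rceil,r}$. For $r<t\le T$, put $a=(2m+1)/(m+1)\in[1,2)$. By H\"older's inequality, these times contribute at most
\[
C\Bigl(\sum_{k<n}X_k^{2m+1}\Bigr)^{m/(2m+1)}\Bigl(\int_r^Te_t^a\dd t\Bigr)^{1/a}.
\]
On $\cA_{n,r}$ the first factor is at most $C(T+r^{2m+1})^{m/(2m+1)}$. By Minkowski's inequality and \eqref{eq:et}, the $L^r$ norm of the second is at most
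\[
\sqrt r\Bigl(\int_0^T\omega(t)^at^{-a/2}\dd t\Bigr)^{1/a}=\sqrt r\,\eta_0(T)\,T^{1/(4m+2)},\qquad\eta_0(T)\to0.
\]
The second factor exceeds $e$ times this bound with probability at most $e^{-r}$. Since $m/(2m+1)+1/(4m+2)=1/2$, the product is at most $C\eta_0(T)\sqrt{r(T+r^{2m+1})}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
The polynomial envelopes give
\begin{equation}\label{eq:taylor}
|g(\theta,\ts)+A(\ts)(\theta-\ts)|\le C|\theta-\ts|^2.
\end{equation}
With (f) and the boundedness of $\Theta$, this yields $b>0$ such that $|g(\theta,\ts)|\ge b|\theta-\ts|$ on $\Theta\times\Theta_0$. Take $\eps=b/2$ in Proposition~\ref{prop:exp}, and suppose that $r\le c_\eps T$. Minimality gives $|\Psi_T(\hat\theta_T)|\le B|\Psi_T(\ts)|$. Hence, by Lemma~\ref{lem:truth}, with probability at least $1-Ce^{-r}$,
\[
\tfrac b2T|\hat\theta_T-\ts|\le(1+B)|\Psi_T(\ts)|+Cr^{m+1}\le C(\sqrt{rT}+r^{m+1}).
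\]
For $r>c_\eps T$, we have $|\hat\theta_T-\ts|\le C\sqrt{r/T}$ because $\Theta$ is bounded. Replacing $r$ by $r+\log C$ gives \eqref{eq:rate}.

When $m=0$, the second term is dominated by the first for $r\le T$, and \eqref{eq:subg} is trivial for $r>T$.\qed

\subsection{Proof of Theorem~\ref{thm:lim}}
The matrix $V$ is positive definite. Indeed, $u^\top Vu=0$ forces $u^\top\Gamma\sH_{\ts}=0$ a.s., and then $u^\top=u^\top\Gamma A=0$.

\emph{Linearization.} This step follows Pakes and Pollard \cite{PP}. Suppose that $0<\varrho\le\eps$, with $\eps$ small, and that
\begin{equation}\label{eq:hyp}
|\cM_T|\le T\varrho,\qquad|\Psi_T(\theta)-\cM_T-Tg(\theta,\ts)|\le\eps T(|\theta-\ts|+\varrho)\quad\text{on }K_\Theta.
\end{equation}
The preceding proof gives $|\hat\theta_T-\ts|\le C\varrho$. The point $\theta^\dagger=\ts+\Gamma\cM_T/T$ is also within $C\varrho$ of $\ts$, so it lies in $\Theta$. Put $\mathcal L(\theta)=\cM_T-TA(\theta-\ts)$. At both points, \eqref{eq:taylor} gives $|\Psi_T-\mathcal L|\le C\eps T\varrho$. Minimality then gives $|\mathcal L(\hat\theta_T)|_W\le|\mathcal L(\theta^\dagger)|_W+C\eps T\varrho$. Since
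\[
|\mathcal L(\theta)|_W^2=|\mathcal L(\theta^\dagger)|_W^2+T^2|A(\theta-\theta^\dagger)|_W^2,
\]
we conclude that
\begin{equation}\label{eq:lin}
|\hat\theta_T-\ts-\Gamma\cM_T/T|\le C\sqrt\eps\,\varrho.
\end{equation}
Let $1\le r=o(T^{1/(2m+1)})$ and $\varrho=K\sqrt{r/T}$, for a large fixed $K$. By Proposition~\ref{prop:exp} and Lemma~\ref{lem:truth}, for each $\eps$ and all large $T$, \eqref{eq:hyp} fails with probability at most $Ce^{-r}$. The constants $K$ and $C$ do not depend on $\eps$.

\emph{(i).} Taking $r$ fixed and large, and then $\eps$ small, gives
\[
\sqrt T(\hat\theta_T-\ts)=\Gamma\cM_T/\sqrt T+o_\Pp(1).
\]
The bracket of $\cM_T/\sqrt T$ converges by \eqref{eq:br}. The Lindeberg condition follows from $\E\int_0^T\|\sH_{\ts}(z_t)\|^3|\lambda(t)|\dd t\le CT$. The martingale central limit theorem \cite{Reb} now applies, and \eqref{eq:rate} gives uniform integrability of all powers. The estimates are uniform in $\ts$ and $W$, and $A$ and $\Omega$ are continuous. This proves the two extensions.

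\emph{(ii).} Write $y=y_T$. Fix a unit vector $u$, and put $Y=u^\top\Gamma\cM$ and $s^2=u^\top Vu$. Choose $r_T$ with $y^2\ll r_T\ll T^{1/(2m+1)}$. By \eqref{eq:br} and \eqref{eq:b1}, there are $\eps_T\to0$ and events $G_T$ with $\Pp(G_T^c)\le Ce^{-r_T}$ on which:
\begin{itemize}
\item $|\langle Y\rangle_T-s^2T|<\eps_TT$;
\item the integrand of $Y$ on $[0,T]$ is at most $j_T=C(\log T+r_T)^m=o(\sqrt T/y)$.
\end{itemize}
Define $\tilde Y$ by setting the integrand to zero where it exceeds $j_T$, and stopping when the bracket reaches $(s^2+\eps_T)T$. Then $\tilde Y_T=Y_T$ on $G_T$.

For $\tau\in\R$, put $\tau_T=\tau y/\sqrt T$. The exponential local martingale $\exp(\tau_T\tilde Y-\Phi)$ has a bounded exponential compensator $\Phi\ge0$ and is bounded in $L^2$, so its mean is one. Moreover $\Phi_T=\frac12\tau_T^2\langle\tilde Y\rangle_T\{1+o(1)\}$, uniformly in the path. Hence
\[
\E e^{\tau_T\tilde Y_T}\le\exp\bigl\{\tfrac12\tau^2s^2y^2+o(y^2)\bigr\}.
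\]
By the Cauchy--Schwarz inequality and this bound at $2\tau$, the event $G_T^c$ contributes $o(1)$ to the mean of the martingale. On $G_T$ we have $\Phi_T\ge\frac12\tau^2s^2y^2-o(y^2)$, which gives the matching lower bound.

The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} yields $y^{-2}\log\Pp(Y_T>ay\sqrt T)\to-a^2/(2s^2)$ for each $a>0$. Use a top eigenvector of $V$ for the lower bound and finite nets of the sphere for the upper bound. Then
\[
y^{-2}\log\Pp\bigl(|\Gamma\cM_T|>ay\sqrt T\bigr)\to-a^2/(2\sigma^2).
\]
Finally apply \eqref{eq:lin} with $r=Ry^2$. Let $\eps\to0$, then $R\to\infty$, and then $a\to1$.

\emph{(iii).} We use a special case of \cite[Theorem 1]{HS}. If martingale differences $\zeta_k$ have bounded fourth moments and $k^{-1}\sum_{l\le k}\zeta_l^2\to s^2>0$ a.s., then
\[
\limsup_k\,(2k\log\log k)^{-1/2}\sum_{l\le k}\zeta_l=s\quad\text{a.s.}
\]
Take $\zeta_k=v^\top(\cM_k-\cM_{k-1})$ with $v^\top\Omega v>0$. Then $|\zeta_k|\le CX_{k-1}^{m+1}$. By \eqref{eq:br} with $r=2\log k$ and the Borel--Cantelli lemma, $\langle\cM\rangle_k/k\to\Omega$ a.s. The differences between $\zeta_k^2$ and the increments of $v^\top\langle\cM\rangle v$ are martingale differences bounded in $L^2$, so their averages tend to zero a.s. The cited theorem thus applies with $s^2=v^\top\Omega v$.

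Such vectors $v$ span $\R^q$ and include $\Gamma^\top u$ for every $u\ne0$. Using finite nets again, we obtain $\limsup_k|\Gamma\cM_k|/\sqrt{2k\log\log k}=\sigma$ and $|\cM_k|\le K\sqrt{k\log\log k}$ eventually, for a deterministic $K$.

Next apply Proposition~\ref{prop:exp} at integers $k$, with $r=2\log k$. Apply Lemma~\ref{lem:truth} at $T=2^j$ with $r=2\log j$. Since $\mathcal B_T$ is nondecreasing, the latter gives $\mathcal B_T=o(\sqrt{T\log\log T})$ a.s. For $T\in[k,k+1)$, both $\Psi_T$ and $\cM_T$ differ from their values at $k$ by at most $CX_k^{m+1}=O(\log^{m+1}k)$ a.s., uniformly in $\theta$.

Consequently, for every $\eps$, \eqref{eq:hyp} holds for all large real $T$ with $\varrho=2K\sqrt{\log\log T/T}$. Now \eqref{eq:lin} completes the proof.\qed

\section{Likelihood: proof of Theorem~\ref{thm:mle}}
Write $\delta=|\theta-\ts|$ and $\lambda_i^\star=\lambda_i(\cdot;\ts)$. Define
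\[
\mathsf k_\theta=\sum_i\Bigl\{\lambda_i(\cdot;\theta)-\lambda_i^\star-\lambda_i^\star\log\frac{\lambda_i(\cdot;\theta)}{\lambda_i^\star}\Bigr\},\qquad\cK(\theta,\ts)=\pi_{\ts}\mathsf k_\theta.
\]
The function $\cK$ is jointly continuous. By (d), it is positive when $\theta\ne\ts$. It also equals $\frac12(\theta-\ts)^\top I(\ts)(\theta-\ts)+O(\delta^3)$. By compactness, $\cK\ge b\delta^2$ on $\Theta\times\Theta_0$ for some $b>0$. For the score weight, $\nabla_\theta\cK=-g$.

\emph{(i).} Integrate \eqref{eq:exp} along the segment from $\ts$ to $\theta$, which lies in $K_\Theta$. This gives
\begin{equation}\label{eq:ll}
\bigl|\ell_T(\theta)-\ell_T(\ts)-(\theta-\ts)^\top\Psi_T(\ts)+T\cK(\theta,\ts)\bigr|\le\tfrac12\eps T\delta^2+C\delta r^{m+1}.
\end{equation}
Take $\eps=b$. Since the MLE has $\ell_T(\theta)\ge\ell_T(\ts)$, its error satisfies $\frac12bT\delta\le|\Psi_T(\ts)|+Cr^{m+1}$. Now \eqref{eq:rate} follows as before.

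In the same way, \eqref{eq:hyp} places the MLE within $C\varrho$ of $\ts$. It is then an interior point and a zero of $\Psi_T$, so \eqref{eq:lin} holds with $\Gamma=I(\ts)^{-1}$. The rest of the proof of Theorem~\ref{thm:lim} is unchanged.

\emph{A trimmed likelihood.} Let $\ell^L_T$ be $\ell_T$ with both integrands multiplied by $\chi_L(z_t)$. Its gradient is the estimating map of the bounded weight $\chi_LS_\theta$. Since $\mathsf k_\theta\le C\delta^2(1+\fC)^{m'}$, we can fix $L$ with $\pi_{\ts}(\chi_L\mathsf k_\theta)\ge b\delta^2/2$. Repeat \eqref{eq:ll} with $m=0$. For $r\le cT$, with probability at least $1-Ce^{-r}$,
\begin{equation}\label{eq:trim}
\ell^L_T(\theta)-\ell^L_T(\ts)\le C\delta\sqrt{rT}-\tfrac14bT\delta^2\qquad\text{for all }\theta\in\Theta.
\end{equation}
A maximizer $\check\theta_T$ of $\ell^L_T$ therefore satisfies \eqref{eq:subg}.

\emph{(ii).} For $r\le\log T$ we have $r^{m+1}\le C\sqrt{rT}$, and part (i) suffices. For $r>cT$ the bound is trivial. Suppose that $\log T\le r\le cT$, and put
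\[
\mathcal R(\theta)=(\ell_T-\ell^L_T)(\theta)-(\ell_T-\ell^L_T)(\ts).
\]
With $\alpha_t=1-\chi_L(x_t)\in[0,1]$ and $\upsilon_i=\lambda_i(x_t;\theta)/\lambda_i(t)$,
\[
\mathcal R(\theta)=\sum_i\int_0^T\alpha_t\{\log\upsilon_i\dd N_i-(\upsilon_i-1)\lambda_i(t)\dd t\}.
\]
Since $\upsilon^\alpha-1\le\alpha(\upsilon-1)$, the exponential supermartingale gives $\E e^{\mathcal R(\theta)}\le1$. On $\cA_{n,r}$, \eqref{eq:b1} shows that $\mathcal R$ has Lipschitz constant at most $CT^{m'}$. Take a union bound over a net of mesh $T^{-m'}$. With probability at least $1-Ce^{-r}$,
\[
\sup_\Theta\mathcal R\le r+m'p\log T+C\le Cr.
\]
Adding \eqref{eq:trim}, the error of the MLE satisfies $\frac14bT\delta^2\le C\delta\sqrt{rT}+Cr$. Hence $\delta\le C\sqrt{r/T}$.

\emph{(iii).} Return the MLE if it lies within $T^{-1/2}\log T$ of $\check\theta_T$, and return $\check\theta_T$ otherwise. For $r\le\log^2T$, both candidates are within $C\sqrt{r/T}$ of $\ts$ with probability at least $1-2e^{-r}$. For $r>\log^2T$, the output is within $\sqrt{r/T}$ of $\check\theta_T$. This proves \eqref{eq:subg}. Taking $r=\log T$ shows that the output equals the MLE with probability at least $1-2/T$ for large $T$.\qed

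\section{Lower bounds}
\subsection{Proof of Theorem~\ref{thm:low}}
Consider first the stationary start. The construction in \cite[Theorems 1 and 7]{BM} realizes the stationary solutions for $\theta$ and $\theta'$ as jointly stationary thinnings of the same Poisson measures on $\R$. The vector $u$ of their mean disagreement rates satisfies $u\le C|\theta-\theta'|\1+(\int\kappa)u$, with $\kappa$ as in \eqref{eq:resp}. Hence $|u|\le C|\theta-\theta'|$, and the same bound holds for the difference of the mean rates.

Let $\cH,\cH'$ be the two histories. For any $\vartheta\in\Theta$, put
\[
\Delta_t=\sum_{i,j}\Bigl|\int_{s<0}h_{\vartheta,ij}(t-s)(\dd\cH_j-\dd\cH_j')(s)\Bigr|.
\]
Lemma~\ref{lem:bern} gives the first bound below. The second follows from $\E\Delta_t\le C|\theta-\theta'|$, $\E\Delta_t^4\le C$ and H\"older's inequality.
\begin{equation}\label{eq:Delta}
\E\Delta_t^2\le C\{w(t)+|\theta-\theta'|^2\bar w(t)^2\},\qquad\E\Delta_t^2\le C|\theta-\theta'|^{2/3}.
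\end{equation}
For the empty start, put $\Delta_t=0$.

\emph{(i).} With $\vartheta=\theta'$, we have $|\lambda(x_t;\theta)-\lambda(x_t';\theta')|\le C|\theta-\theta'|(1+\fC_t)^{m'}+C\Delta_t$. By \eqref{eq:KL} and \eqref{eq:Delta}, the two laws of $N|_{[0,T]}$ have divergence at most $C(1+T|\theta-\theta'|^2)$. Choose two points of $\Theta_0$ at distance $2c\sqrt{r/T}$. The Bretagnolle--Huber inequality \cite[Theorem 2.2]{Tsy} shows that any test between them has maximal error probability at least $\frac14e^{-\operatorname{KL}}$. For small $c$ and $r\ge1/c$,
\[
\tfrac14e^{-C(1+4c^2r)}\ge e^{-r}.
\]

\emph{(ii).} Consider the auxiliary experiment in which the history is drawn under $\theta_0$ and revealed, and the future has parameter $\theta_T=\theta_0+v/\sqrt T$. Its log-likelihood ratio is $\ell_T(\theta_T)-\ell_T(\theta_0)$ in scheme (K). By \eqref{eq:ll}, under $\theta_0$ this equals
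\[
v^\top\cM_T/\sqrt T-\tfrac12v^\top I(\theta_0)v+o_\Pp(1),\qquad\cM_T/\sqrt T\Rightarrow N_p(0,I(\theta_0)).
\]
The auxiliary experiment is thus locally asymptotically normal. The H\'ajek--Le Cam theorem \cite[Theorem 3.11.5]{VW} gives the asserted lower bound in that experiment. It does so for each truncated loss $\min(\mathsf l,k)$, with the inner supremum over a finite set of $v$ and the outer supremum over such sets.

For the empty start, the auxiliary experiment is the actual one. For the stationary start, apply \eqref{eq:KL} with both parameters equal to $\theta_T$, and with histories coupled under $\theta_T$ and $\theta_0$. For each fixed $v$, \eqref{eq:Delta} bounds the divergence between the actual and auxiliary laws of $N|_{[0,T]}$ by
\[
C\int_0^T\min\{T^{-1/3},w(t)\}\dd t+\frac CT\int_0^T\bar w(t)^2\dd t\to0.
\]
By Pinsker's inequality, the bound for truncated losses transfers to the actual experiment. Let $k\to\infty$.

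Attainment follows from Theorem~\ref{thm:mle}. It gives convergence in law along every sequence of true values tending to $\theta_0$, together with uniform integrability.\qed

\subsection{Proof of Proposition~\ref{prop:burst}}
Put $a=1/(4m+4)$ and $D_T=\int_0^T(1+\fC_t)^m\dd t$. Then $\Psi_T(\theta)=\cM_T-(\theta-2)D_T$, so
\[
|\hat\theta_T-2|=\min\{1,|\cM_T|/D_T\}.
\]
Let $E_k$ be the event of no points in $[-1,0)$, exactly $k$ points in $[0,1)$, and none in $[1,2)$. The first requirement has a fixed positive probability. Given it, the other two have probability
\[
\frac1{k!}\prod_{j=0}^{k-1}(2+aj)\,e^{-4-ak}\ge a^ke^{-4-ak}.
\]
On $E_k$ we have $D_2\le2(1+k)^m$ and, for large $k$,
\[
\cM_2\ge\sum_{j=1}^kj^m-2(1+k)^m(2+ak)\ge ak^{m+1}.
\]
The window is empty at time $2$, so the process restarts from the empty history. By Chebyshev's and Markov's inequalities, with conditional probability at least $1/2$ we have $|\cM_T-\cM_2|\le C\sqrt T$ and $D_T-D_2\le CT$.

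Take $k=\lfloor c'r\rfloor$ with $c'$ small. For large $T$, the combined event has probability at least $e^{-r}$. The assumed range of $r$ gives $k^{m+1}\gg\sqrt T$ and $k^m\le T$. On this event, therefore, $|\cM_T|/D_T\ge c\,r^{m+1}/T$. Since $r^{m+1}\le T$, the proposition follows.\qed

\end{document}
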